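# Geodesic spread on configuration space-time and the entropy of the XY model at high energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the Lyapunov spectrum of the Jacobi–Levi-Civita (JLC) equation for the Eisenhart metric on configuration space-time. The spectrum is first shown to be that of the tangent dynamics plus two zeros, which explains an agreement previously observed numerically. It is then estimated for the classical XY model in any dimension. The main result is that the Kolmogorov–Sinai entropy per spin is $O(1/T)$ at high temperature $T$, uniformly in the number of spins. The coefficient in the bound is determined by a system of three rotors and is optimal in the class of graphs considered. The same holds for convex functions of the exponents and, in the thermodynamic limit, on energy surfaces. As a consequence, the effective scalar model of the JLC equation, which assigns a rate of order $T^{-1/6}$ to every transverse direction, overestimates the entropy by a factor of order at least $T^{5/6}$.

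## 1. Introduction

Chaos in a Hamiltonian system with $N$ degrees of freedom is measured by the Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_{2N}$. By Pesin's formula, the average sum of the positive ones is the Kolmogorov–Sinai entropy [1]. These quantities are hard to estimate analytically, especially when $N$ is large and the energy is proportional to $N$. The geometric approach, begun by Krylov and developed by Pettini and collaborators [2], treats motions as geodesics and relates their instability to curvature through the JLC equation. It has led to an effective scalar model in which only the mean and variance of the Ricci curvature appear [3].

Di Cairano, Gori, Pettini and Pettini [4] examined this approach for Eisenhart's metric $G_e$ on configuration space-time [5]. They found numerically that its largest exponent agrees with the usual one. They also found that, for the XY chain, the change of metric does not remove the discrepancies of the scalar model. The XY Hamiltonian is

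$$H=\tfrac12|p|^2+V(q),\qquad V(q)=\sum_b\,[1-\cos(e_b\cdot q)],\qquad (q,p)\in\mathbb T^N\times\mathbb R^N, \tag{1}$$

where $e_b\cdot q=q_j-q_i$ for the bond $b=(i,j)$. Here the sites and bonds may form any subgraph of a $d$-dimensional periodic cubic lattice of side at least four. The ring studied in [4] is an example with $d=1$.

At high energy this model approaches free rotation. Numerical and heuristic work attributes the remaining chaos to rare groups of resonant spins [6,7]. The rigorous results known to us say much less about the exponents. Bounds based on the size of the Hessian do not decay with temperature [8]. KAM theory confines nonzero exponents to a set of probability $O(T^{-1/2})$, but only for fixed $N$. Arnold, Kozlov and Neishtadt conjectured that double resonances reduce this to $O(T^{-1})$ for generic systems [9], and Biasco and Chierchia obtained this up to logarithms for a generic class of potentials, again for fixed $N$ [10]. De Roeck and Huveneers [11] proved estimates uniform in $N$, but these concern energy transport over finite times.

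The present work gives a bound on the exponents themselves that is uniform in $N$. Fix a convex, 1-Lipschitz function $f:\mathbb R\to[0,\infty)$ vanishing on $(-\infty,0]$, and put $S_f=\sum_i f(\lambda_i)$. The entropy corresponds to $f(x)=x_+=\max(x,0)$. Let $\lambda^{(3)}$ be the largest exponent of an open chain of three rotors, whose relative angles obey

$$\ddot\varphi_1=-2\sin\varphi_1+\sin\varphi_2,\qquad \ddot\varphi_2=\sin\varphi_1-2\sin\varphi_2, \tag{2}$$

and define

$$\Theta_f=\frac1{(2\pi)^3\sqrt3}\int_{\mathbb T^2\times\mathbb R^2}f\big(\lambda^{(3)}(\varphi,\dot\varphi)\big)\,d\varphi\,d\dot\varphi .$$

Finally, let $\nu$ be the number of unordered pairs of bonds that share a site. Thus $\nu=N$ for the ring, and $\nu=d(2d-1)N$ for the full lattice.

**Theorem.** *The constant $\Theta_f$ is finite, and the canonical average satisfies*

$$\langle S_f\rangle_T\le\frac{\nu\,\Theta_f+o(1)\,N}{T}\qquad(T\to\infty), \tag{3}$$

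*where the $o(1)$ depends only on $T$, $d$ and $f$. For disjoint unions of three-site chains, $T\langle S_f\rangle_T/\nu\to\Theta_f$, so the coefficient cannot be lowered. On the full lattice, the microcanonical average at energy $N\epsilon$ satisfies*

$$\limsup_{\epsilon\to\infty}\ \limsup_{N\to\infty}\ \frac{\epsilon}{N}\langle S_f\rangle_\epsilon\le\frac{d(2d-1)}2\,\Theta_f . \tag{4}$$

The proof borrows the normal form with smooth cutoffs, and the stability of resonant clusters, from [11]. Confinement by energy conservation comes from Nekhoroshev theory [12]. The additional step is to control the *linearized* flow by norms adapted to each cluster. These show that simple resonances, although far more frequent than double ones, do not contribute at order $1/T$. They also remove the loss of a power of $T$ that the cutoffs would otherwise cause.

Constants $C,c>0$ never depend on $N$, $T$ or the graph. Distances between sites are those of the ambient lattice.

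## 2. Eisenhart geometrization and the Lyapunov spectrum

### 2.1 Geodesic spread equation for the metric $G_e$

In this subsection $V$ is any smooth potential. We work on a compact energy surface on which $V+\eta>0$, with $\eta$ a constant. The metric $G_e$ is

$$ds^2=|dq|^2+\frac{(dq^0)^2}{2(V+\eta)}.$$

Its geodesic Hamiltonian is $\frac12|p|^2+(V+\eta)p_0^2$. The momentum $p_0$ is conserved, and $p_0=1$ gives Newton's equations.

**Proposition.** *Along every motion, the JLC equation of $G_e$ and the tangent dynamics $\ddot\xi=-(\mathrm{Hess}\,V)\xi$ have the same largest exponent, defined as an upper limit. Almost everywhere for any invariant probability measure, the JLC spectrum consists of $\lambda_1,\dots,\lambda_{2N}$ and two zeros.*

*Proof.* Jacobi fields $(J,J^0)$ solve the linearized geodesic equations. With the constant $\beta=\delta p_0$, these read

$$\ddot J=-(\mathrm{Hess}\,V)J-2\beta\nabla V,\qquad \dot J^0=2\nabla V\cdot J+2\beta(V+\eta).$$

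Substitution shows that the general solution is

$$J=\xi+\beta t\,\dot q,\qquad J^0=\beta'+2\beta t\,(V+\eta)+2\int_0^t\nabla V\cdot\xi\,ds,$$

where $\xi$ solves the tangent dynamics and $\beta'$ is constant. Since $\lambda_1\ge0$, the first claim follows.

In the variables $\beta,(J,\dot J),J^0$ the system is block triangular with bounded coefficients. Its diagonal blocks are $0$, the tangent dynamics, and $0$. The Oseledets spectrum of such a system is the union of the spectra of its diagonal blocks. ∎

By this elementary observation, the Theorem is equally a statement about geodesic spread for $G_e$, for every $\eta>0$.

### 2.2 Finite-time exponents and moving norms

For an invertible matrix $U$ with singular values $\sigma_i(U)$, put

$$F_t(U)=\sum_i f\big(t^{-1}\log\sigma_i(U)\big).$$

By Horn's inequality [13], $\log\sigma(U_2U_1)$ is majorized by $\log\sigma(U_2)+\log\sigma(U_1)$. Hence

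$$(t_1+t_2)F_{t_1+t_2}(U_2U_1)\le t_1F_{t_1}(U_1)+t_2F_{t_2}(U_2). \tag{5}$$

For the same reason, multiplying $U$ on either side by $P$ changes $F_t$ by at most $t^{-1}\sum_i|\log\sigma_i(P)|$.

We write $F_t(x)$ when $U$ is the derivative at $x$ of the time-$t$ flow. By (5) and the Oseledets theorem, every invariant average satisfies

$$\langle S_f\rangle\le\langle F_t\rangle\qquad\text{for all }t>0. \tag{6}$$

Consider now an equation $\dot\xi=A(s)\xi$ in $\mathbb R^D$ with propagator $U(s)$, and a $C^1$ family of positive quadratic forms $Q(s)$. Put $Q'=\dot Q+A^{\top}Q+QA$. We call the eigenvalues of $\frac12Q^{-1/2}Q'Q^{-1/2}$ the *rates* of $Q$. The *cost* $\Gamma(Q)$ is the sum of $f$ over the rates. It is unchanged by time-dependent linear changes of variables.

**Lemma 1.**

(a) *If $K^{-2}\le Q\le K^2$, then $F_t(U(t))\le t^{-1}\int_0^t\Gamma(Q)\,ds+2Dt^{-1}\log K$.*

(b) *Adding $E$ to $A$ and $E'$ to $\dot Q$ changes the cost by at most $D\big(\|Q^{1/2}EQ^{-1/2}\|+\|Q^{-1}\|\,\|E'\|\big)$.*

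(c) *If $a_j\ge0$ are not all zero and $\dot a_j=0$, then $\Gamma(\sum a_jQ_j)\le\sum_{a_j>0}\Gamma(Q_j)$.*

*Proof.* The rates are the eigenvalues of the symmetric part of the generator in the variable $Q^{1/2}\xi$. Applying (5) to finer and finer partitions of $[0,t]$ gives (a). Weyl's eigenvalue inequality gives (b).

For (c), absorb $a_j$ into $Q_j$ and put $Q=\sum Q_j$. The map $\xi\mapsto(Q_j^{1/2}Q^{-1/2}\xi)_j$ is an isometry. It exhibits the rate matrix of $Q$ as a compression of the direct sum of the rate matrices of the $Q_j$. Cauchy interlacing gives the claim, since $f$ is nonnegative and nondecreasing. ∎

The next lemma provides two forms of small cost. The first is designed for one degree of freedom and remains valid on separatrices.

**Lemma 2.** *Suppose that $\|A\|\le C$.*

(a) *Let $D=2$, $\operatorname{tr}A=0$ and $|\dot v-Av|\le\gamma$. For $\kappa\ge1$, put*

$$w=1+\kappa^2|v|^2,\qquad Q(\xi)=\kappa^2\det(v,\xi)^2+|\xi|^2/w .$$

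*Then $w^{-1}\le Q\le w$ and $\Gamma(Q)\le C(w^{-1}+\gamma\kappa\sqrt w)$.*

(b) *Let $\xi=(\xi_-,(\xi_j)_j,\xi_+)$, where $\dot\xi_-=0$, $\dot\xi_j=A_j\xi_j+B_j\xi_-$, and $\dot\xi_+$ does not depend on $\xi_+$. Let $K^{-2}\le Q_j\le K^2$ with $1\le K\le K_*$. Then*

$$Q=K_*^2|\xi_-|^2+\sum_jQ_j(\xi_j)+K_*^{-2}|\xi_+|^2$$

*has cost at most $\sum_j\Gamma(Q_j)+CDK/K_*$, where $\Gamma(Q_j)$ refers to $A_j$.*

*Proof.* (a) Choose a unit vector $\hat v$ with $v=|v|\hat v$, and let $\xi_\perp$ be the component of $\xi$ orthogonal to it. Then $Q=(w-1)|\xi_\perp|^2+|\xi|^2/w$. This gives the bounds on $Q$, and also $Q\ge\frac12|\xi_\perp||\xi|$.

If $\dot v=Av$, the determinant is constant, and

$$\frac{d}{ds}Q(\xi)=\frac2w\big(\xi\cdot A\xi-|\xi|^2\,\hat v\cdot A\hat v\big)+\frac{2|\xi|^2}{w^2}\,\hat v\cdot A\hat v .$$

The bracket is $O(|\xi_\perp||\xi|)$, so the derivative is $O(Q/w)$. An error of size $\gamma$ in $\dot v$ adds at most

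$$2\kappa^2\gamma|\det(v,\xi)|\,|\xi|+2\kappa^2\gamma|v||\xi|^2/w^2\le4\gamma\kappa\sqrt w\,Q.$$

(b) In the norm $Q$, the off-diagonal part of $A$ has norm at most $CK/K_*$. Apply Lemma 1(b). ∎

## 3. Order and chaos at a double resonance

### 3.1 Resonant normal form

Fix an integer $n$. A *mode* is a nonzero $k\in\mathbb Z^N$ with $|k|_1\le2n$ whose support has diameter at most $n$. Constants may depend on $n$. In normal forms we omit the additive constant in $V$.

Parts (a) and (b) below follow the construction in [11]. Part (c) will identify the dynamics of a double resonance.

**Lemma 3.** *For $L\ge1$ there is a canonical transformation $\Phi$, generated by a function of the variables $(e_b\cdot q,e_b\cdot p)$, such that*

$$H\circ\Phi=\tfrac12|p|^2+Z+R,\qquad Z=\sum_YZ_Y,\qquad Z_Y=\sum_kz_{Y,k}(p)\,e^{ik\cdot q}.$$

*Here $Y$ runs over connected sets of at most $n$ bonds, and the following hold.*

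(a) *The maps $\Phi^{\pm1}$ move each coordinate by at most $C/L$. Their first two derivatives have norm at most $C$. Moreover $\|R\|_{C^2}\le CNL^{-2n}$.*

(b) *The term $Z_Y$ depends only on the variables of the bonds in $Y$, and not on the rest of the graph. Its nonzero harmonics $k$ are modes. One has $|\partial^\alpha z_{Y,k}|\le C_\alpha L^{-|\alpha|}$, and $z_{Y,k}=0$ where $|k\cdot p|\ge L$.*

(c) *Let $\Lambda\subset\mathbb R^N$ be a subspace, and let $Y$ contain a bond with $e_b\notin\Lambda$. Suppose that $|k\cdot p|\ge L'\ge2L$ for every mode $k\notin\Lambda$ supported on the sites of $Y$. Then $Z_Y$ and its first two derivatives are $O(L/L')$ at this $p$.*

*Proof.* Put $y=p/L$, $\mu=L^{-2}$ and $h_0=|y|^2/2$, so that $H=L^2(h_0+\mu V)$. Fix an even smooth cutoff $0\le\vartheta\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Let $\mathcal R$ and $\mathcal S$ multiply the $k$-th Fourier coefficient by

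$$\vartheta(k\cdot y)\qquad\text{and}\qquad\frac{1-\vartheta(k\cdot y)}{i\,k\cdot y},$$

respectively. With Poisson brackets in $(q,y)$, one has $\{h_0,\mathcal SW\}=\mathcal RW-W$.

Write $\chi=\sum_{j=1}^n\mu^j\chi_j$ and $\mathcal D=\{\cdot,\chi\}$. The coefficient of $\mu^j$ in $e^{\mathcal D}(h_0+\mu V)$ has the form $\{h_0,\chi_j\}+W_j$. Define recursively

$$\chi_j=\mathcal SW_j,\qquad Z_j=\mathcal RW_j .$$

Here $W_1=V$. Each later $W_j$ is a linear combination of iterated brackets. Their first factor is $V$ or $\{h_0,\chi_i\}=Z_i-W_i$, and their other factors are $\chi_i$'s, always with $i<j$.

The bracket of terms attached to $Y$ and $Y'$ vanishes unless these sets share a site, and we attach it to $Y\cup Y'$. By induction, $W_j$, $\chi_j$ and $Z_j$ are sums of terms attached to connected sets of at most $j$ bonds. Each term is a trigonometric polynomial of degree at most $j$ in the bond angles, with all derivatives bounded. Each site meets a bounded number of terms. This proves (b) for $Z=L^2\sum_j\mu^jZ_j(q,p/L)$.

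Let $\Phi$ be the time-one flow of $\chi$. In the original variables its generator is $L\chi(q,p/L)$, a sum of local terms with derivatives $O(1/L)$. Bounded overlap and Gronwall's inequality give the bounds on $\Phi^{\pm1}$, uniformly in $N$. By Taylor's formula with integral remainder, $R$ is $L^2\mu^{n+1}$ times a sum of $O(N)$ terms with bounded derivatives, some composed with the flow of $\chi$. This proves (a).

For (c), call a subset of $Y$ *outer* if it contains a bond with $e_b\notin\Lambda$. Call a function *small* if each of its derivatives, including order zero, is $O(L/L')$ at the given momentum. We claim that in every outer term of $W_j$, the Fourier coefficients with $k\in\Lambda$ are small.

The claim implies that the outer terms of $Z_j$ and $\chi_j$ are small. Indeed, $\mathcal R$ removes the remaining coefficients, and $\mathcal S$ divides them by a number of modulus at least $L'/L$.

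For $j=1$ the claim is immediate. Consider an outer iterated bracket in $W_j$. If one of its $\chi$-factors is outer, the bracket is small. Otherwise all its $\chi$-factors have harmonics in $\Lambda$, and its first factor is outer. Harmonics in $\Lambda$ then arise only from harmonics in $\Lambda$ of that first factor, and these are small by induction. ∎

### 3.2 Adapted norms for two degrees of freedom

Let $\Lambda\subset\mathbb R^N$ be a plane, and let $B$ be the set of bonds with $e_b\in\Lambda$. The graph has no triangles, so $|B|\le2$. On $\Lambda\times\Lambda$ consider

$$h(\theta,y)=\tfrac12|y|^2-\sum_{b\in B}\cos(e_b\cdot\theta). \tag{7}$$

All functions below depend on $\theta$ only through the angles $e_b\cdot\theta$, $b\in B$. Let $\mathrm{vol}$ be the product of normalized Haar measure in these angles and $dy/2\pi$.

If $B$ consists of two adjacent bonds, (7) is the system (2). Then $d\dot\varphi=\sqrt3\,dy$, so $\Theta_f=\int f(\lambda^{(3)})\,d\mathrm{vol}$. Put $\Theta_\Lambda=\Theta_f$ in this case, and $\Theta_\Lambda=0$ otherwise.

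**Lemma 4.** *The constant $\Theta_f$ is finite. For $\delta>0$ and $\rho\ge1$, there is a smooth field $Q$ of positive forms on $\{|y|\le\rho\}$ such that, along the flow of (7),*

$$\|Q\|+\|Q^{-1}\|+\|\partial Q\|\le C_\delta\rho^{12},\qquad\int_{|y|\le\rho}\Gamma(Q)\,d\mathrm{vol}\le\Theta_\Lambda+\delta+C/\rho .$$

*Proof.* Unless $B$ consists of two adjacent bonds, (7) is an orthogonal product of two systems, each a pendulum or a free particle. Apply Lemma 2(a) to each factor, with $v$ its vector field and $\kappa=\rho^2$. The cost is at most $C\sum_{i=1}^2(1+\kappa^2y_i^2)^{-1}$, whose integral is at most $C/\rho$. The bounds on $Q$ follow from its formula.

It remains to treat three rotors.

*High energies.* Let $u=2^j$ be large, and let $\Sigma_j=\{u^2/4\le h\le4u^2\}$. Apply Lemma 3 to the three-site chain with $L=\sqrt u$ and $n=27$. Then $\Phi^{-1}\Sigma_j$ lies in the annulus $u/2\le|y|\le3u$, and $\|R\|_{C^2}\le Cu^{-27}$. We first work with $g=\frac12|y|^2+Z$.

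The nonzero harmonics of $Z$ lie on finitely many lines $\ell\subset\Lambda$. Write $y_\ell$ for the coordinate of $y$ along $\ell$. The harmonics on $\ell$ vanish for $|y_\ell|\ge L$. For large $u$, the strips $|y_\ell|\le2L$ are disjoint within the annulus.

Set $\psi_\ell=\vartheta(y_\ell/2L)$ for all lines but one, and define the last function by $\sum\psi_\ell=1$. The $\psi_\ell$ are first integrals of $g$ in the annulus, because they vary only where $g$ is independent of $\theta$.

Where $\psi_\ell>0$, the function $g$ depends on $\theta$ only through its component along $\ell$. The linearized flow therefore has the form of Lemma 2(b), with one two-dimensional block. On this block use Lemma 2(a), with $v$ the corresponding part of the vector field and $\kappa=u^2$. We may take $\gamma=0$, $K=Cu^3$ and $K_*=u^6$. The resulting form $Q_\ell$ satisfies

$$\Gamma(Q_\ell)\le\frac{C}{1+u^4(\partial g/\partial y_\ell)^2}+Cu^{-3}.$$

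Since $\partial^2g/\partial y_\ell^2\ge\frac12$, the right side has integral at most $C/u$ over the annulus.

By Lemma 1(c), the cost of $\sum\psi_\ell Q_\ell$ also has integral at most $C/u$. This form, its inverse and its derivative are $O(u^{12})$. By Lemma 1(b), restoring $R$ adds only $O(u^{24-27})$ to the cost. Transporting the form by $\Phi$, we obtain $Q_j$ on $\Sigma_j$ with the same bounds and

$$\int_{\Sigma_j}\Gamma(Q_j)\,d\mathrm{vol}\le C2^{-j}. \tag{8}$$

Lemma 1(a) and (6) bound $\int_{\Sigma_j}f(\lambda^{(3)})\,d\mathrm{vol}$ by the same quantity. Hence $\Theta_f<\infty$.

*Bounded energies.* This step is a continuous-time version of the known approximation of exponents by adapted metrics [14]. Work on a compact energy sublevel. Almost everywhere the exponents are $\pm\lambda^{(3)},0,0$. Declare the Oseledets spaces orthogonal and, on the space with exponent $\lambda$, put

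$$\widehat Q(\xi)=\int_{\mathbb R}|U(s)\xi|^2e^{-2\lambda s-2\delta'|s|}\,ds .$$

This is the measurable Lyapunov norm [1]. Differentiation along the orbit shows that its rates are within $\delta'$ of the exponents. Its cost is therefore at most $f(\lambda^{(3)})+4\delta'$.

Replace it by $\widehat Q_\gamma=(\widehat Q^{-1}+\gamma I)^{-1}+\gamma I$, which is bounded above and below. The inequalities $-CQ\le Q'\le CQ$ are preserved by sums, and by passing to the inverse form and the dual equation. So the rates of $\widehat Q_\gamma$ are bounded uniformly in $\gamma$. By dominated convergence, its integrated cost tends to that of $\widehat Q$ as $\gamma\to0$.

Fix a small $\gamma$. The derivative of $\widehat Q_\gamma$ along the flow is bounded. By Friedrichs' commutator lemma, mollification approximates both $\widehat Q_\gamma$ and this derivative in $L^1$ on any smaller sublevel. It also preserves the upper and lower bounds, so the integrated costs converge. Thus, on any given sublevel, some smooth form $Q_0$ has integrated cost at most $\Theta_f+\delta/2$.

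*Gluing.* Choose $j_0$ so large that the bounds (8) for $j\ge j_0$ sum to at most $\delta/2$. Take $Q_0$ on $\{h\le4^{j_0+1}\}$. Combine it with the $Q_j$, $j\ge j_0$, using a dyadic partition of unity in $h$. Since $h$ is conserved, Lemma 1(c) completes the proof. ∎

## 4. The XY model at a large number of degrees of freedom

By (6), it suffices to prove (3) for $\langle F_t\rangle_T$ with $t=T^2$.

### 4.1 Reduction to systems of polynomial size

The following lemma rests on the usual finite-speed estimate for lattice dynamics [15].

**Lemma 5.** *For $t\ge1$, deleting one bond, or changing the initial data at one site, changes $F_t$ by at most $Ct^d$. Moreover, $|F_t(x)-F_t(x')|\le Ce^{Ct}|x-x'|_1$.*

*Proof.* Let $o$ be the site, or an endpoint of the bond. Let $\Delta_k(s)$ be the largest angular distance between the two solutions at sites at distance at least $k$ from $o$. Then $\Delta_1\le\pi$, and for $k\ge2$,

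$$\Delta_k(s)\le4d\int_0^s(s-s')\,\Delta_{k-1}(s')\,ds'.$$

Iteration gives $\Delta_k(s)\le Ce^{Cs-k}$.

Let $\mathcal W$ multiply the variables at site $i$ by $e^{\operatorname{dist}(i,o)}$. The two tangent generators satisfy $\|\mathcal WA\mathcal W^{-1}\|\le C$ and $\|\mathcal W(A-\tilde A)\|\le Ce^{Ct}$. By Duhamel's formula, their propagators satisfy $\|\mathcal W(U-\tilde U)\|\le Ce^{Ct}$.

Split the rows at distance $C't$ from $o$, with $C'$ large. This writes $U-\tilde U$ as a matrix of rank $O(t^d)$ plus a matrix of trace norm at most $1$.

All singular values of $U$ and $\tilde U$ are at most $e^{Ct}$. We may therefore extend $\sigma\mapsto f(t^{-1}\log\sigma)$ by a constant beyond that point. The resulting function is nondecreasing, bounded by $C$, and $t^{-1}$-Lipschitz. Interlacing bounds the effect of the low-rank part by $Ct^d$. Mirsky's inequality, $\sum_i|\sigma_i(U_1)-\sigma_i(U_2)|\le\|U_1-U_2\|_{\rm tr}$ [13], handles the remainder.

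For the last assertion, Gronwall's inequality in $\ell^1$ gives $\|A-\tilde A\|_{\rm tr}\le Ce^{Ct}|x-x'|_1$. Apply Duhamel's formula and Mirsky's inequality again. ∎

In the canonical measure, changing one spin alters the conditional law of each neighbour by $O(1/T)$ in total variation. For large $T$, Dobrushin's interdependence matrix therefore has row and column sums at most $\frac12$. Suppose that a function $g$ varies by at most $\omega$ when one spin is changed. Dobrushin's comparison and covariance estimates [16, (8.20) and (8.34)] then give

$$|\langle g\rangle-\langle g\rangle'|\le2\omega j,\qquad\operatorname{Var}g\le\omega^2N. \tag{9}$$

Here the primed average refers to any Gibbs measure whose one-site conditional laws differ from the given ones at $j$ sites.

Cut the lattice into boxes of side at most $T^{2d+2}$. Averaging over translations of the cuts shows that this can be done by deleting at most $CNT^{-2d-2}$ bonds. By Lemma 5 and (9), $\langle F_t\rangle_T$ changes by at most $CNT^{-2}$. After the cuts, $F_t$ is additive over the boxes, and $\nu$ has not increased. We may thus assume

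$$N\le T^a,\qquad a=d(2d+2).$$

### 4.2 Resonant clusters

Set $m=3a+5$. Define $L$ and the scales $L_1,\dots,L_m$ by

$$L_r=L^{28^r},\qquad L_m=T^{1/10}.$$

Choose $n$, depending only on $d$, so that $T^aL^{-2n}\le T^{-15}$. Apply Lemma 3. For large $T$ we have $\|R\|_{C^2}\le T^{-14}$.

We now work with $H\circ\Phi$ and its Gibbs measure. The change of variables alters $F_t$ by at most $CN/t$. Changing one spin changes $Z+R$ by $O(1)$, which has the following consequence.

> **(P)** For a bounded number of sites, the conditional law given the other spins has density at most $e^{C/T}$ with respect to independent uniform angles and centred Gaussian momenta of variance $T$.

A subspace $\Lambda$ of dimension $r$, with $1\le r\le m$, is *admissible* if it is spanned by modes and its support has diameter at most $3^rn$. There are at most $CN$ admissible subspaces. Such a subspace is *resonant* at $p$ if the orthogonal projection satisfies $|P_\Lambda p|\le L_r$. By (P),

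$$\operatorname{Prob}(\Lambda\text{ is resonant})\le C(L_r/\sqrt T)^r\le CT^{-2r/5}. \tag{10}$$

An initial point is *good* if it has no resonant subspace of dimension $m$. The other points have probability at most $CT^{-2}$. Since $F_t\le CN$, they contribute at most $CNT^{-2}$ to the average.

At a good point, call the maximal resonant subspaces *clusters*. They are determined at time zero and kept fixed. Let $p_\perp$ be the component of $p$ orthogonal to all clusters, and put $z_\Lambda=(P_\Lambda q,P_\Lambda p)$, using lifts of the angles.

**Lemma 6.** *Let $T$ be large and the initial point good. Then the supports of distinct clusters are more than $n$ apart. For $0\le s\le t$, a cluster $\Lambda$ of dimension $r$ satisfies*

$$|P_\Lambda p(s)|\le2L_r,\qquad|k\cdot p(s)|\ge cL_{r+1} \tag{11}$$

*for every mode $k\notin\Lambda$ supported within distance $n$ of $\operatorname{supp}\Lambda$. Near each point of this orbit segment,*

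$$\tfrac12|p|^2+Z=h_\perp(p_\perp)+\sum_\Lambda h_\Lambda(z_\Lambda,p_\perp),\qquad h_\Lambda=\tfrac12|P_\Lambda p|^2+\sum_{Y\text{ meets }\operatorname{supp}\Lambda}Z_Y . \tag{12}$$

*Proof.* Independent modes have bounded length and Gram determinant at least $1$. So the projection of $p$ on the span of at most $m$ modes $k_i$ has norm at most $C\max|k_i\cdot p|$.

Let $k\notin\Lambda$ be a mode such that $\Lambda+\mathbb Rk$ is admissible. By maximality, $L_{r+1}<C(L_r+|k\cdot p|)$ at time zero. Therefore

$$|k\cdot p(0)|\ge cL_{r+1}. \tag{13}$$

Suppose that another cluster, of dimension at most $r$, lies within distance $n$ of $\Lambda$. One of its spanning modes $k$ is outside $\Lambda$ and has $|k\cdot p(0)|\le2nL_r$. The space $\Lambda+\mathbb Rk$ is admissible, since $2\cdot3^rn+n\le3^{r+1}n$. This contradicts (13), so clusters are separated as claimed. In particular they are mutually orthogonal.

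A mode contained in no cluster has $|k\cdot p(0)|>L_1$, since otherwise it would span a resonant line.

Now follow the orbit for as long as $|p_\perp(s)-p_\perp(0)|\le1$ and $|P_\Lambda p(s)|\le2L_{\dim\Lambda}$ for every cluster. Momenta within distance $n$ of a cluster of dimension $r$ move by at most $3L_r+1$. Momenta outside all supports move by at most $1$. Hence (13) persists with a smaller $c$, and every mode contained in no cluster has $|k\cdot p(s)|>L$.

By Lemma 3(b), all such modes are absent from $Z$ near the orbit. No set $Y$ meets two supports, so (12) follows.

The Hamiltonian (12) conserves $p_\perp$ and each $h_\Lambda$. Including $R$, we obtain $|\dot p_\perp|\le T^{-14}$ and $|\dot h_\Lambda|\le CL_rT^{-14}$. Since $h_\Lambda=\frac12|P_\Lambda p|^2+O(1)$, it follows that $|P_\Lambda p(s)|^2\le L_r^2+C$. None of the stopping conditions can therefore be reached before $t=T^2$. ∎

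### 4.3 The canonical average

By (12), the linearized flow has the form of Lemma 2(b), up to an error $O(T^{-14})$. Here $\xi_-=\delta p_\perp$, $\xi_+=\delta q_\perp$, and there is one block for each cluster.

We shall choose block forms with $T^{-8}\le Q_\Lambda\le T^8$. Taking $K=T^4$ and $K_*=T^6$, Lemmas 1 and 2(b) then give, at every good point,

$$F_t\le\sum_{\text{clusters }\Lambda}\frac1t\int_0^t\Gamma(Q_\Lambda)\,ds+CNT^{-2}\log T. \tag{14}$$

For lines and planes, we bound the cost by a fixed function of the current phase point. Its average is then independent of $s$, by invariance of the Gibbs measure.

*Dimension one.* Let $e$ be a unit vector spanning $\Lambda$. Use Lemma 2(a), with $v$ the Hamiltonian vector field of $h_\Lambda$ in $z_\Lambda$ and $\kappa=T^2$. Then $\gamma\le CT^{-14}$ and $w\le T^6$, so

$$\Gamma(Q_\Lambda)\le\frac{C}{1+T^4\,[e\cdot(p+\partial_pZ)]^2}+CT^{-9}.$$

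By Lemma 3(b), the bracket has derivative at least $\frac12$ in the momentum direction $e$. Integrating in that direction and using (P) bounds the average by $CT^{-2}$. All lines together contribute at most $CNT^{-2}$.

*Dimension at least three.* Use the Euclidean form, whose cost is at most $C$. By (10), these clusters contribute at most $CNT^{-6/5}$.

*Dimension two.* Let $B$ and $h$ be as in (7). Let $\Phi_B$ be the transformation of Lemma 3 for the graph whose bonds are $B$, with the present $L$ and $n$. It acts only on $z_\Lambda$ and preserves $\mathrm{vol}$.

By (11) and Lemma 3(c), the terms of $h_\Lambda$ with $Y\not\subset B$ are $O(L/L_3)$ along the orbit, together with two derivatives. By Lemma 3(a,b), the remaining part is

$$\tfrac12|P_\Lambda p|^2+\sum_{Y\subset B}Z_Y=h\circ\Phi_B+O(T^{-14})\qquad\text{in }C^2 .$$

Thus both $\dot z_\Lambda$ and the block generator differ from those of $h\circ\Phi_B$ by $O(L/L_3)$, which is $O(L_2^{-27})$.

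Take $Q$ from Lemma 4 with $\rho=3L_2$, and let $Q_\Lambda$ be its pullback by $\Phi_B$. For fixed $\delta$ and large $T$, it lies between $T^{-8}$ and $T^8$. Lemma 1(b) and (11) give

$$\Gamma(Q_\Lambda)\le\mathbf 1_{\{|P_\Lambda p|\le2L_2\}}\Big[\Gamma(Q)\big(\Phi_Bz_\Lambda\big)+C_\delta L_2^{24-27}\Big].$$

By (P), the joint law of $P_\Lambda p$ and the angles of $B$ is at most $e^{C/T}T^{-1}\mathrm{vol}$. The average of the right side is therefore at most

$$\frac{e^{C/T}}T\big(\Theta_\Lambda+\delta+C_\delta/L_2\big).$$

There are at most $CN$ admissible planes, and at most $\nu$ of them contain two adjacent bonds. Adding all contributions yields

$$T\langle F_t\rangle_T\le\nu\Theta_f+CN\delta+C_\delta N/L_2+CNT^{-1/5}. \tag{15}$$

Letting $T\to\infty$ and then $\delta\to0$ proves (3).

For a single three-site chain, the canonical density in the reduced variables is $(1+O(1/T))\,T^{-1}e^{-|y|^2/2T}$ with respect to $\mathrm{vol}$. Since $\Theta_f<\infty$, dominated convergence gives $T\langle S_f\rangle_T\to\Theta_f$. This proves the optimality statement.

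### 4.4 The microcanonical average

On the full lattice, $0\le V\le2dN$. For large $\epsilon$, choose $T=T_N$ such that $N\epsilon=NT/2+\langle V\rangle_T$. Then $2\epsilon-4d\le T\le2\epsilon$.

Put $\zeta=2(V-\langle V\rangle_T)/(NT)$, so that $|\zeta|\le\frac12$. Relative to the canonical law of $q$, its microcanonical law has density proportional to

$$(1-\zeta)^{N/2-1}e^{N\zeta/2}.$$

This quantity lies between $\frac23e^{-N\zeta^2/2}$ and $2$. By (9), $\langle N\zeta^2\rangle_T\le C$. Jensen's inequality then shows that the normalized density is bounded uniformly in $N$.

Given $q$, the microcanonical momentum can be written as $\alpha p$, where $p$ is the canonical Gaussian vector and $\alpha=\sqrt{2(N\epsilon-V)}/|p|$. As $N\to\infty$, $\alpha\to1$ in probability. By Lemma 5, replacing $\alpha p$ by $p$ changes $F_t/N$ by $o(1)$ in probability.

By Lemma 5 and (9), $F_t/N$ concentrates at its canonical mean. Concentration survives a bounded change of density, and $F_t/N$ is bounded. Hence $\langle F_t\rangle_\epsilon=\langle F_t\rangle_T+o(N)$. Together with (6), the reduction of Section 4.1 and (15), this proves (4). ∎

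## 5. Comparison with the effective scalar model

Consider the ring at energy $E$, and take $\eta=E$ as in [4]. With $W=2(V+E)$, the Ricci curvature of $G_e$ in physical time is [4]

$$K_R=\Delta V-\frac{3|\nabla V|^2}W+\frac{\dot q\cdot(\mathrm{Hess}\,V)\dot q}W-\frac{3(\nabla V\cdot\dot q)^2}{W^2}.$$

One has $0\le V\le E$, $|\nabla V|^2\le8V$, $\|\mathrm{Hess}\,V\|\le4$ and $|\dot q|^2\le2E$. Therefore $|K_R-\Delta V|\le13$ for every $N$. The mean $k_0$ and the variance $\sigma_K^2$ of $K_R$ per site thus have the same large-$N$ limits as those of $\Delta V$, the curvature used in [3]. This explains the coincidence observed in [4].

The scalar model replaces every transverse component of the JLC equation by the same random oscillator, with parameters $k_0$, $\sigma_K$ and a correlation time $\tau$. At high temperature $k_0\simeq1/T$ and $\sigma_K^2\simeq2$, and the prescription of [3,4] gives $\tau\simeq\sqrt{k_0}/(2\sigma_K)$. The predicted rate is then

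$$\lambda_{\rm eff}\asymp(\sigma_K^2\tau)^{1/3}\asymp T^{-1/6}.$$

Write $\Theta$ for $\Theta_f$ with $f(x)=x_+$. The Theorem gives, uniformly in $N$,

$$\frac1N\Big\langle\sum_{i=1}^N\lambda_i\Big\rangle_T\le\frac{\Theta+o(1)}T,\qquad\frac1N\big\langle\#\{i:\lambda_i\ge\lambda_{\rm eff}\}\big\rangle_T\le CT^{-5/6}.$$

Only a vanishing fraction of the directions can therefore be as unstable as the scalar equation predicts. In addition, $\langle\lambda_1\rangle_T\le CN/T$. So the law $T^{-1/6}$ fails for the mean largest exponent as well, whenever $N=o(T^{5/6})$.

The top of the spectrum is also constrained. Let $\lambda_*$ be the essential supremum of $\lambda^{(3)}$. For $f(x)=(x-\lambda_*)_+$ we have $\Theta_f=0$. Hence, for every $\delta>0$, the mean fraction of exponents above $\lambda_*+\delta$ is $o(1/T)$.

## 6. Discussion

The geodesic spread equation on configuration space-time carries exactly the Lyapunov spectrum of the mechanical system, apart from two zeros. For the XY model at high energy, the entropy is bounded to leading order by that of independent resonant triplets, whose density is of order $1/T$. The bound holds at infinite time and uniformly in the volume. It also indicates what the scalar model omits: resonances are selected by the momenta, whereas $K_R$ is, up to a bounded term, a function of the positions alone.

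The result is an upper bound. We have not proved that $\Theta>0$, which amounts to positive metric entropy for the system (2). Nor have we proved a matching lower bound on a connected lattice; this would require the chaos of a triplet to survive its coupling to the other spins. Finally, the Theorem does not determine $\lambda_1$ when $N\to\infty$ at fixed $T$, since a single exponent does not affect the entropy per spin.
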